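# The Local Invariants of the Kobayashi Metric of a Strongly Convex Domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a holomorphic map $\varphi$, with values in the Siegel disc, to every complex geodesic of a strongly convex E-metric of holomorphic curvature $-4$. At a given vector, such a metric agrees to every finite order with the Kobayashi metric of some smoothly bounded strongly convex domain if and only if the Toeplitz matrices of $\varphi$ are strict contractions. This determines all the finite order pointwise conditions that the Kobayashi metrics of these domains satisfy.

The new condition does not follow from the axioms of a Lempert manifold. Adding it to them still does not characterize strongly convex domains, and in dimension two not even conditions on germs can do so. This settles the pointwise form of a question of Spiro.

## 1. Introduction

The aim of this paper is to find out which values the local invariants of a complex Finsler metric can take when it is the Kobayashi metric of a strongly convex domain.

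Throughout, $M$ is a complex manifold of dimension $n\ge2$ and $k_M$ is its infinitesimal Kobayashi metric. A *strongly convex domain* is always bounded and has $C^\infty$ boundary.

**Definition 1.1** [Sp]. $M$ is a *Lempert manifold* if:

1. $k_M$ is a smooth, strongly pseudoconvex Finsler metric;
2. every nonzero vector is tangent to a totally geodesic complex curve;
3. these curves have constant curvature $-4$;
4. $k_M$ is complete and each $\exp_x:T_xM\to M$ is a diffeomorphism (smoothness being understood away from $0$).

Strongly convex domains are Lempert manifolds [Le]. Spiro asked which invariant properties of $k_M$ should be added to (1)–(4) in order to characterize them up to biholomorphism. With this aim he constructed a complete system of local invariants, the structure functions on the bundle of adapted unitary frames.

Conditions (2) and (3) are equations on the torsion and the curvature ([Fa], [Pa], [AP], [Sp]). Imposing the stronger Kähler–Finsler condition makes the metric Hermitian ([LLQ], [Ge]). On the other hand, the examples of Pflug and Zwonek [PZ] show that Lempert's theory applies to domains with no convex model. These results leave open what further restrictions convexity places on the invariants, and whether such restrictions detect it.

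**Definition 1.2.** A *pointwise condition* is a condition on pairs $(F,p)$, with $F$ a Finsler metric and $p$ a unit vector, which is invariant under local biholomorphisms and depends only on the germ of $F$ at the point $p$ of $TM$. It has *finite order* if it depends only on a finite jet of $F$ at $p$. It is *necessary* if it holds at all unit vectors of all strongly convex domains.

Any equation or inequality among finitely many structure functions and their derivatives, imposed at the frames over $p$, is a pointwise condition of finite order.

By an *E-metric* we mean a Finsler metric, possibly defined only on an open set of directions, which satisfies (2) and (3) and has strongly convex indicatrices. All of these are necessary conditions.

In §3 we attach to each unit vector $p$ of an E-metric its *Siegel map*
$$\varphi(\zeta)=\varphi_1\zeta+\varphi_2\zeta^2+\cdots,$$
whose values are symmetric matrices of size $n-1$. Each $\varphi_j$ depends on a finite jet of $F$ at $p$. Let $T_r(p)$ be the lower triangular block Toeplitz matrix with first column $\varphi_1,\dots,\varphi_r$. The *Schur condition* at $p$ is
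$$\|T_r(p)\|<1\quad\text{for all } r\ge1. \tag{S}$$

Our main result, proved in §4, is the following.

**Theorem 1.3.** *Let $F$ be an E-metric defined near a unit vector $p\in T_xM$. The following are equivalent:*

(a) *for every $r$ there are a strongly convex domain $D\subset\mathbb C^n$ and a biholomorphism $\chi$ from a neighbourhood of $x$ into $D$ such that $\chi^*k_D$ and $F$ have the same $r$-jet at $p$;*

(b) *condition* (S) *holds at $p$.*

*Every complete E-metric satisfies $\|T_r(p)\|\le1$ for all $r$. Under this weaker assumption, each finite jet of $F$ at $p$ is a limit of jets of metrics $\chi^*k_D$.*

In §5 we extend Lempert's regularity theorem to certain convex domains whose boundary is not of class $C^2$. This gives the following examples.

**Theorem 1.4.** *For every $n\ge2$ there are bounded convex domains $D_1,D_2\subset\mathbb C^n$ which are Lempert manifolds with strongly convex Kobayashi metric, and such that:*

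(i) *condition* (S) *fails at some vector of $D_1$;*

(ii) *condition* (S) *holds everywhere on $D_2$, but $D_2$ is not biholomorphic to a strongly convex domain.*

In §6 we pass from jets to germs.

**Theorem 1.5.** *Let $D$ be a bounded strongly linearly convex domain with real analytic boundary. Then $D$ is a Lempert manifold. Near each unit vector, $k_D$ coincides with $\chi^*k_{D'}$ for some strongly convex domain $D'$ and some local biholomorphism $\chi$.*

Together these theorems answer Spiro's question for pointwise conditions.

**Corollary 1.6.** *An E-metric satisfies all necessary conditions of finite order if and only if it satisfies* (S)*, and* (S) *is not a consequence of* (1)–(4)*. For no $n\ge2$ does a family of pointwise conditions of finite order characterize the strongly convex domains among Lempert manifolds. For $n=2$ no family of pointwise conditions does.*

We do not give a characterization by global conditions, and our results do not exclude one. The invariants of Lempert [Le3] and Bland–Duchamp [BD], for instance, involve all the geodesics through a point at once.

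Several ideas used below come from earlier work. Dual discs and coordinates adapted to a geodesic are due to Lempert [Le], and their Finsler counterparts appear in [Pa] and [AP]. The Siegel map is closely related to the deformation tensor of [BD], and it plays the role of the period map along a Teichmüller disc. Quadratic pencils of 2-forms of constant rank are familiar from Gindikin's approach to twistor theory. The results quoted without proof are stated in the Appendix.

## 2. Preliminaries

### 2.1 Notation

We put $m=n-1$ and $\langle\xi,z\rangle=\sum\xi_jz_j$. The unit disc $\Delta$, with boundary $\mathbb T$, carries the metric $|d\zeta|/(1-|\zeta|^2)$. Points of $\mathbb C^n$ are often written $(y,z)\in\mathbb C\times\mathbb C^m$, and $\Gamma=\mathbb T\times\{0\}$.

The support function of a bounded convex domain is $h_D(\xi)=\sup_D\operatorname{Re}\langle\xi,\cdot\rangle$. A covector $\xi\neq0$ is an *outer conormal* at the boundary points where this supremum is attained.

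We use the following consequence of the Takagi factorization. If $B$ is a symmetric matrix and $\zeta\in\mathbb T$, there is a unit vector $x$ with
$$Bx=-\|B\|\,\zeta\bar x.\tag{2.1}$$

### 2.2 Two lemmas on convex domains

**Lemma 2.1.** *Let $D$ be a bounded convex domain. Let $f,g:\bar\Delta\to\mathbb C^n$ be continuous and holomorphic in $\Delta$, with $f(0)\in D$. If $h_D(\bar\zeta g)\le\operatorname{Re}\langle\bar\zeta g,f\rangle+\varepsilon$ on $\mathbb T$, then for all $v$*
$$\operatorname{Re}\langle g(0),v\rangle\le k_D(f(0),v)\,\big(\operatorname{Re}\langle g(0),f'(0)\rangle+\varepsilon\big).$$

*Proof.* Let $G:\Delta\to D$ be holomorphic, with $G(0)=f(0)$ and $G'(0)$ a positive multiple of $v$. The bounded holomorphic function $\langle g,G-f\rangle/\zeta$ has real part at most $\varepsilon$ a.e. on $\mathbb T$. Evaluate it at $0$. ∎

For $\sigma\in\operatorname{Aut}\Delta$, the pair $(f\circ\sigma,\,g\circ\sigma/\sigma')$ satisfies the same boundary inequality with $\varepsilon/\min|\sigma'|$ in place of $\varepsilon$. So the lemma applies at other points of $\Delta$ as well.

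**Lemma 2.2.** *Let $q=|y|^2+O(|z|^2)$ be smooth and positively homogeneous of degree $2$ on a cone $|z|<\delta|y|$. Assume that its real Hessian is positive definite where $z\ne0$. Then $q$ agrees on a smaller cone with a positive, smooth, convex, $2$-homogeneous function on $\mathbb C^n\setminus\{0\}$ whose Hessian is positive definite where $z\neq0$.*

*Consequently, let $S$ be a smooth hypersurface containing $\Gamma$, with conormal $(\bar\zeta,0)$ and positive definite second fundamental form at each point $(\zeta,0)$. Then $S$ coincides near $\Gamma$ with the boundary of a strongly convex domain containing $0$.*

*Proof.* Shrink $\delta$ so that $q>0$ and $\big|q-|y|^2\big|\le C|z|^2$ for $|z|\le\delta|y|$, $y\neq0$. Put
$$q_1=(1-\delta^2/8)|y|^2+(C+1)|z|^2.$$
Then $q>q_1$ for $z=0$, and $q<q_1$ for $\delta|y|/2\le|z|\le\delta|y|$.

Let $\rho$ be a smooth probability density with mean $1$, supported close to $1$. Take $\int\max(sq,q_1)\rho(s)\,ds$ on the cone and $q_1$ outside it. This function is smooth and equals $q$ near $z=0$. Its Hessian dominates a nontrivial nonnegative combination of the Hessians of $q$ and $q_1$.

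For the second statement, let $q$ be the square of the gauge function of $S$. ∎

## 3. The Siegel map of a complex geodesic

### 3.1 The dual disc

Let $F$ be an E-metric. For each unit vector $p$ there is a holomorphic map $f_p$, defined near $0\in\Delta$, with
$$f_p'(0)=p,\qquad F(f_p'(\zeta))=(1-|\zeta|^2)^{-1},$$
which sends geodesics to geodesics. The lifts of these curves are the leaves of a smooth foliation (see the proof of [Sp, Theorem 6.7]). Hence $f_p$ depends smoothly on $p$, and it is defined on all of $\Delta$ when $F$ is complete.

Define the *dual disc* by
$$g_p(\zeta)=(1-|\zeta|^2)^2\,\partial_vF^2(f_p'(\zeta)).$$
Then $\langle g_p,f_p'\rangle=1$. If $f_p$ is replaced by $f_p\circ\sigma$, with $\sigma\in\operatorname{Aut}\Delta$, then $g_p$ is replaced by $g_p\circ\sigma/\sigma'$.

**Lemma 3.1.** *The map $g_p$ is holomorphic. If $J$ is a derivative of $f_p$ with respect to $p$, then $\langle g_p,J\rangle=c+is\zeta-\bar c\zeta^2$ for some $c\in\mathbb C$ and $s\in\mathbb R$.*

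*Proof.* The Euler–Lagrange equation of $F^2$ for the geodesic $t\mapsto f_p(e^{i\theta}\tanh t)$ reads, at $t=0$,
$$\partial_\zeta g_p+e^{-2i\theta}\partial_{\bar\zeta}g_p=\partial_xF^2(p).$$
Since $\theta$ is arbitrary, $\partial_{\bar\zeta}g_p(0)=0$ and $\partial_\zeta g_p(0)=\partial_xF^2(p)$. Reparametrizing, we see that $g_p$ is holomorphic.

Put $Y=\langle g_p,J\rangle$. Differentiating $F^2(p)=1$ gives $\operatorname{Re}Y'(0)=0$. Under reparametrization $Y$ transforms as a vector field. So $Y\partial_\zeta$ satisfies the Killing equation of the Poincaré metric at every point, and this gives the stated form. ∎

Fix $p$. Reparametrizations of $f_p$ produce all the Killing fields. Hence the tangent vectors to the unit sphere bundle at $p$ with $Y=0$ form a space $V$ of real dimension $4m$, transverse to the reparametrizations.

Choose a submanifold through $p$ tangent to $V$, parametrized by small $t\in V$, and write $f_t,g_t$ for its discs. The map $(t,\zeta)\mapsto[f_t'(\zeta)]\in\mathbb PTM$ is a local diffeomorphism at $(0,0)$. Lemma 3.1 says that
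$$\alpha:=\langle g,df\rangle=d\zeta+A,\qquad A=\vartheta+i\zeta\omega-\zeta^2\bar\vartheta. \tag{3.1}$$
Here $\vartheta$ and $\omega$ are 1-forms in $t$ which vanish at $t=0$, and $\omega$ is real.

### 3.2 The Jacobi fields

For $t\in V$, let $J_t$ and $\tilde J_t$ be the derivatives of $f$ and $g$ at $0\in V$ in the direction $t$, computed in local holomorphic coordinates. Then $J_t\in\ker g_0$. Choose a holomorphic frame $E(\zeta)$ of $\ker g_0(\zeta)$ and define $z_t,\eta_t\in\mathbb C^m$ by $J_t=Ez_t$ and $\eta_t=E^T\tilde J_t$.

Differentiating (3.1) gives
$$\Omega(\zeta)(t,t'):=\langle\eta_t,z_{t'}\rangle-\langle\eta_{t'},z_t\rangle=(\Omega_0+\zeta\Omega_1-\zeta^2\bar\Omega_0)(t,t'), \tag{3.2}$$
with $\Omega_1$ purely imaginary. We extend all these maps complex linearly to $V^{\mathbb C}$.

**Proposition 3.2.** *There are real linear coordinates $t=(a,b)\in\mathbb C^m\times\mathbb C^m$ on $V$ and a holomorphic symplectic matrix $\mathsf M(\zeta)$ such that*
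$$(\eta_t,z_t)=\mathsf M(\zeta)\,(a+\zeta\bar b,\ b+\zeta\bar a),$$
*and $z_t(0)=0$ exactly when $b=0$. These coordinates are unique up to $(a,b)\mapsto(Ua,\bar Ub)$ with $U$ unitary. Moreover*
$$z_t=Q(\zeta)\big[\,b+\zeta\bar a+\varphi(\zeta)(a+\zeta\bar b)\big], \tag{3.3}$$
*where $Q$ is invertible, $\varphi$ is holomorphic and symmetric, $\varphi(0)=0$ and $\|\varphi\|<1$. Formula* (3.3) *holds on any disc about $0$ on which the family $f_t$ is defined.*

*Proof.* By strong convexity, the Legendre map $\mathbb PTM\to\mathbb PT^*M$ is a local diffeomorphism. So $t\mapsto(\eta_t,z_t)(0)$ is a real isomorphism $V\to\mathbb C^{2m}$. Let $\bar K$ be its kernel in $V^{\mathbb C}$. Then $V^{\mathbb C}=K\oplus\bar K$, and $\Omega_0$ has kernel $\bar K$ and is symplectic on $K$.

By (3.2), $\Omega(\zeta)$ has rank at most $2m$. So the Schur complement of its $K\times K$ block vanishes for small $\zeta$. The term of order $\zeta$ shows that $\Omega_1=0$ on $\bar K\times\bar K$, and hence also on $K\times K$.

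Define an antilinear map $\tau:K\to K$ by
$$H(u,w):=\Omega_1(u,\bar w)=\Omega_0(u,\tau w).$$
The term of order $\zeta^2$ gives $\Omega_0(\tau u,\tau w)=-\overline{\Omega_0(u,w)}$, so $\tau$ is invertible. The form $H$ is Hermitian because $\Omega_1$ is imaginary. Therefore
$$\Omega_0(\tau u,\tau^2w)=-H(w,u)=\Omega_0(\tau u,w),$$
that is, $\tau^2=1$. For all $\zeta\in\mathbb C$ we now have
$$\Omega(\zeta)=\pi_\zeta^*\Omega_0,\qquad \pi_\zeta(u+\bar w)=u+\zeta\tau w\in K. \tag{3.4}$$
Comparing with (3.2), we get $(\eta_t,z_t)=\mathsf M(\zeta)\pi_\zeta t$, where $\mathsf M(\zeta):K\to\mathbb C^{2m}$ is symplectic.

The subspace $L(\zeta)=\{u\in K: z_u(\zeta)=0\}$ is Lagrangian and does not depend on the coordinates or on $E$. We claim that $H>0$ on $L(c)$ for every $c$ in the disc.

Let $0\ne u\in L(c)$. Since $|c|<1$, there are $t,t'\in V$ with $\pi_ct=u$ and $\pi_ct'=iu$. Then $z_t(c)=z_{t'}(c)=0$ and $\eta_{t'}(c)=i\eta_t(c)$. We also have
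$$\partial_\zeta\pi_\zeta t=\frac{\tau u-\bar cu}{1-|c|^2},$$
and similarly for $t'$. Computing $i\,\partial_\zeta\Omega(c)(t,t')$ from both (3.2) and (3.4) gives
$$\langle\eta_t,\partial_\zeta z_t\rangle(c)+\langle\eta_{t'},\partial_\zeta z_{t'}\rangle(c)=\frac{2H(u,u)}{1-|c|^2}.$$

Because $J_t(c)=0$, the definition of $g$ shows that
$$\operatorname{Re}\langle\eta_t,\partial_\zeta z_t\rangle(c)=\tfrac12(1-|c|^2)^2\operatorname{Hess}_vF^2\big(J_t'(c),J_t'(c)\big). \tag{3.5}$$
This is positive, since $J_t'(c)=0$ would give $\eta_t(c)=0$ and so $u=0$. The same holds for $t'$, and the claim follows.

Choose an $H$-orthonormal basis $e_j$ of $L(0)$. Write $t=u+\bar u$ with $u=\sum a_je_j+\sum b_j\tau e_j$. In these coordinates $\Omega_0$ is the standard symplectic form, and
$$\tau(a,b)=(\bar b,\bar a),\qquad H(u,u)=|a|^2-|b|^2.$$
This gives the formula for $(\eta_t,z_t)$. Conversely, coordinates with the stated properties must come from an $H$-orthonormal basis of $L(0)$, which gives uniqueness.

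A positive Lagrangian is the graph $\{b=-\varphi a\}$ of a symmetric strict contraction $\varphi$. Applied to $L(\zeta)$, this gives (3.3). ∎

We call $\varphi$ the *Siegel map* at $p$. It is defined up to $\varphi\mapsto\bar U\varphi\bar U^T$, so the numbers $\|T_r(p)\|$ are invariants. The Taylor coefficients of $f_p$ are obtained by differentiating the geodesic equation. Hence each $\varphi_j$ depends only on a finite jet of $F$ at $p$.

**Lemma 3.3.** *There are holomorphic coordinates $(y,z)$ near $f_0(0)$ in which, writing $f=(y,z)$ and $g=\gamma\,(dy+\langle\eta,dz\rangle)$, we have*
$$\begin{gathered}y=\zeta+O(t^2),\qquad \gamma=1+O(t^2),\qquad \eta=a+\zeta\bar b+O(t^2),\\ z=b+\zeta\bar a+\varphi(\zeta)(a+\zeta\bar b)+O(t^2).\end{gathered}\tag{3.6}$$

*Proof.* Start with the chart $(y,z)\mapsto f_0(y)+E(y)z$. In it $f_0=(\zeta,0)$ and $g_0=dy$, and (3.1) gives the first two formulas.

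The matrix $\mathsf M$ is the shear $(\eta,z)\mapsto(\eta,z+\varphi\eta)$ followed by a symplectic map preserving $\{z=0\}$. The latter has the form $(\eta,z)\mapsto((Q^T)^{-1}(\eta+Bz),Qz)$ with $B$ symmetric. It is removed by the substitution
$$z=Q(\hat y)\hat z,\qquad y=\hat y-\tfrac12\langle\hat z,B(\hat y)\hat z\rangle.\qquad ∎$$

### 3.3 The Schur condition

**Proposition 3.4.** *Let $F$ be a complete E-metric.*

(i) *We have $\|\varphi(\zeta)\|<|\zeta|$ for $0<|\zeta|<1$. In particular $\|T_r(p)\|\le1$ for all $r$, and $\exp_x$ is a local diffeomorphism away from $0$.*

(ii) *Suppose that $M\subset\mathbb C^n$, that $p\mapsto(f_p,g_p)$ is smooth with values in $C(\bar\Delta)$, and that $g_p\ne0$ on $\mathbb T$. Then $\varphi$ extends continuously to $\bar\Delta$. Moreover $\|\varphi(\zeta)\|<1$ at each $\zeta\in\mathbb T$ at which $J_t(\zeta)=0$ implies $\tilde J_t(\zeta)\in\mathbb Cg_0(\zeta)$.*

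(iii) *If $\|\varphi\|<1$ on an arc of $\mathbb T$, then* (S) *holds at $p$.*

*Proof.* (i) Put $\psi=\varphi/\zeta$. By the Schwarz lemma, $\|\psi\|\le1$. By (3.5) and (3.6) with $b=0$,
$$|a|^2+\operatorname{Re}\langle a,\varphi_1a\rangle>0\qquad(a\ne0).$$
So $\|\psi(0)\|<1$ by (2.1), and $\|\psi\|<1$ on $\Delta$ by the maximum principle.

The matrix $T_r$ is the compression of multiplication by $\psi$ on $H^2$ to the polynomials of degree less than $r$. Hence $\|T_r\|\le1$.

The variations of $p$ with fixed base point and transverse to $\mathbb Cp$ correspond to $b=0$. They give the normal fields $Q\,(\zeta\bar a+\varphi a)$, which do not vanish for $\zeta\neq0$. The radial and angular variations span the tangent space of the disc. So $\exp_x$ is a local diffeomorphism.

(ii) By continuity, (3.2) and (3.4) hold up to $\mathbb T$. So $\mathsf M$ is symplectic there, and $L(\zeta)$ is a continuous family of Lagrangians on which $H\ge0$. These are still graphs, so $\varphi$ extends.

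Suppose $\|\varphi(\zeta)\|=1$. By (2.1) there is $a\ne0$ with $\zeta\bar a+\varphi(\zeta)a=0$. For $t=(a,0)$ we then have $z_t(\zeta)=0$. Since $\mathsf M(\zeta)$ is invertible, $\eta_t(\zeta)\ne0$, contrary to the hypothesis.

(iii) If $\|T_r\|=1$, some polynomial vector $x\not\equiv0$ satisfies $|\psi x|=|x|$ a.e. on $\mathbb T$. Then $x$ vanishes on the arc, which is impossible. ∎

For a strongly convex domain, Theorem A1 provides the regularity required in (ii). The hypothesis on $J_t$ holds at every $\zeta\in\mathbb T$, because the conormal direction is a smooth function of the boundary point. Hence
$$\sup_\Delta\|\varphi\|<1\quad\text{for every geodesic of a strongly convex domain.} \tag{3.7}$$
In particular (S) is necessary. Since each $T_r$ depends on a finite jet, this proves (a) ⇒ (b) in Theorem 1.3.

## 4. The realization of jets by strongly convex domains

The form $\alpha$ in (3.1) is polynomial in $\zeta$, even if the discs $f_t$ are defined only near $0$. We use this to extend the discs formally over $\bar\Delta$. Their boundary circles will then sweep out the boundary of the required domain.

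### 4.1 The formal extension

We use the coordinates of Lemma 3.3 and replace all functions of $t$ by their Taylor series.

**Proposition 4.1.** *Fix $N\geq 2$, and let $\varphi^\sharp$ be a symmetric matrix polynomial. There are formal series $f^\sharp,g^\sharp$ in $t$, with coefficients polynomial in $\zeta$, such that $\langle g^\sharp,df^\sharp\rangle=\alpha$ and* (3.6) *holds with $\varphi^\sharp$ in place of $\varphi$.*

*Their $N$-jets at $(t,\zeta)=(0,0)$ depend continuously on a finite jet of $\varphi^\sharp$ at $0$. They equal the $N$-jets of $f,g$ if $\varphi^\sharp-\varphi=O(\zeta^{N+2})$.*

*Proof.* Regard $t=(u,w)\in K\oplus\bar K$ as a formal complex variable, and work over the ring $\mathcal R=\mathbb C[\zeta][[t]]$.

*Step 1: reduction to $\Sigma=\{w=0\}$.* Near $\zeta=0$ we have $\alpha=\gamma(dy+\langle\eta,dz\rangle)$, so $\alpha\wedge(d\alpha)^{m+1}=0$. The coefficients are polynomials in $\zeta$, so this identity holds over $\mathcal R$.

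On $\ker\alpha$ the form $d\alpha$ equals $\Omega(\zeta)+O(t)$. Its $K\times K$ block is $\Omega_0+O(t)$, which is invertible over $\mathcal R$. Hence the kernel of $d\alpha|_{\ker\alpha}$ has a basis
$$X_j=\partial/\partial w_j+(\text{an }\mathcal R\text{-combination of }\partial/\partial u\text{ and }\partial/\partial\zeta),\qquad 1\le j\le 2m,$$
in which the coefficients of $\partial/\partial\zeta$ are $O(t)$.

This kernel consists of the fields $X\in\ker\alpha$ for which $\mathcal L_X\alpha$ is a multiple of $\alpha$. It is therefore involutive, and the $X_j$ commute. Solving successively in powers of $w$, we see that each element of $\mathbb C[\zeta][[u]]$ extends uniquely to a first integral of the $X_j$ in $\mathcal R$. The same is true for formal series in $(\zeta,t)$, and the extension does not lower the order of vanishing at the origin.

The original $y,z,\eta$ are first integrals. Conversely, let $y^\sharp,z^\sharp,\eta^\sharp$ be first integrals such that $\beta^\sharp=dy^\sharp+\langle\eta^\sharp,dz^\sharp\rangle$ is proportional to $\alpha$ on $\Sigma$. Both forms annihilate the $X_j$, so $\alpha\wedge\beta^\sharp$ vanishes at $w=0$. Moreover $\mathcal L_{X_j}(\alpha\wedge\beta^\sharp)$ is a multiple of $\alpha\wedge\beta^\sharp$. Hence $\alpha\wedge\beta^\sharp=0$. It therefore suffices to construct $y^\sharp,z^\sharp,\eta^\sharp$ on $\Sigma$.

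*Step 2: an approximate solution.* On $\Sigma$ we have $u=(a,b)$, and (3.6) becomes
$$y=\zeta+O(u^2),\qquad\eta=a+O(u^2),\qquad z=b+\varphi a+O(u^2).$$
Since $\Omega(\zeta)|_K=\Omega_0$, the part of $A|_\Sigma$ linear in $u$ is $\langle a,db\rangle+d_u\kappa$. Here $\kappa$ is quadratic in $u$ and polynomial in $\zeta$. It follows that the quadratic part of $y$ is $\kappa-\frac12\langle a,\varphi a\rangle$.

Let $\Psi$ be the Taylor polynomial of $(y,z,\eta)|_\Sigma$ of order $N+2$, with two changes:

- the part of $z$ linear in $u$ is replaced by $b+\varphi^\sharp a$;
- the part of $y$ quadratic in $u$ is replaced by $\kappa-\frac12\langle a,\varphi^\sharp a\rangle$.

Let $\beta$ be $\Psi^*(dy+\langle\eta,dz\rangle)$ divided by its coefficient of $d\zeta$, which is $1+O(u^2)$. Because $\varphi^\sharp$ is symmetric, $\beta-\alpha|_\Sigma$ is a combination of the $du_j$ with coefficients $O(u^2)$.

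*Step 3: the Gray–Moser correction.* Put $\alpha_s=(1-s)\alpha|_\Sigma+s\beta$. On $\ker\alpha_s$ we have $d\alpha_s=\Omega_0+O(u)$. So there is a unique field $Z_s\in\ker\alpha_s$ such that
$$\iota_{Z_s}d\alpha_s+\beta-\alpha|_\Sigma=0\quad\text{on }\ker\alpha_s.$$
Its coefficients lie in $\mathbb C[s,\zeta][[u]]$ and are $O(u^2)$. Its formal flow $\Theta_s=\mathrm{id}+O(u^2)$ is therefore well defined and has coefficients polynomial in $\zeta$.

By construction, $\frac d{ds}\Theta_s^*\alpha_s$ is a multiple of $\Theta_s^*\alpha_s$. Hence $\Theta_1^*\beta$ is proportional to $\alpha|_\Sigma$.

Extend the components of $\Psi\circ\Theta_1$ to first integrals $y^\sharp,z^\sharp,\eta^\sharp$, and set
$$f^\sharp=(y^\sharp,z^\sharp),\qquad g^\sharp=\frac{(1,\eta^\sharp)}{\partial_\zeta y^\sharp+\langle\eta^\sharp,\partial_\zeta z^\sharp\rangle}.$$
Step 1 gives $\langle g^\sharp,df^\sharp\rangle=\alpha$. The linear part of a first integral factors through $\pi_\zeta$, and this gives (3.6).

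Each Taylor coefficient at the origin is obtained by finitely many algebraic operations, which proves the continuity. If $\varphi^\sharp-\varphi=O(\zeta^{N+2})$, then $\beta-\alpha|_\Sigma$ and $\Theta_1-\mathrm{id}$ vanish to order $N+2$ at the origin. This proves the last assertion. ∎

### 4.2 The construction of the domain

*Proof of Theorem 1.3,* (b) ⇒ (a). Fix a large $N$. By (S) and Theorem A4, applied to $\varphi/\zeta$, there is a matrix polynomial $\varphi^\sharp=\varphi+O(\zeta^{N+2})$ with $\|\varphi^\sharp\|<1$ on $\mathbb T$. Averaging it with its transpose, we may take it symmetric.

Truncate the series of Proposition 4.1 at degree $N$ in $t$, and let $t\in V$ be real. We obtain polynomial maps, still denoted $f^\sharp,g^\sharp$.

Put $\xi=\bar\zeta g^\sharp$. By (3.1), the form $\bar\zeta\alpha$ is purely imaginary on $V\times\mathbb T$. Hence
$$\operatorname{Re}\langle\xi,df^\sharp\rangle=O(|t|^N)\quad\text{on }V\times\mathbb T. \tag{4.1}$$

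The real linear map $a\mapsto\zeta\bar a+\varphi^\sharp(\zeta)a$ is invertible for $\zeta\in\mathbb T$. So $f^\sharp$ embeds a neighbourhood of $\{0\}\times\mathbb T$ in $\{b=0\}\times\mathbb T$ onto a real hypersurface $S\supset\Gamma$.

For small $t$ write $f^\sharp=\Pi+\varrho\,\nu(\Pi)$, where $\Pi(t,\zeta)\in S$ is the nearest point and $\nu$ is the outer unit normal. The map $\Pi$ is a submersion. The set $\{b=0\}$ is a section of $\Pi$, and $\varrho=0$ on it.

On the fibres of $\Pi$, (4.1) reads $\operatorname{Re}\langle\xi,\nu\rangle\,d\varrho=O(|t|^N)$, and $\operatorname{Re}\langle\xi,\nu\rangle$ is close to $1$. Integrating from the section gives $\varrho=O(|t|^{N+1})$. Then (4.1) gives $\operatorname{Re}\langle\xi,d\Pi\rangle=O(|t|^N)$. Thus
$$\begin{gathered}f^\sharp(t,\zeta)\text{ is within }O(|t|^N)\text{ of a point of }S,\text{ and}\\ \xi(t,\zeta)\text{ is within }O(|t|^N)\text{ of an outer conormal there.}\end{gathered}\tag{4.2}$$

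The second fundamental form of $S$ along $\Gamma$ is therefore $\operatorname{Re}\langle d\xi,df^\sharp\rangle$. Write $\zeta=e^{i\theta}$. By (3.6), its value on the tangent vector $(\dot\theta,a)$ is
$$\dot\theta^2+|a|^2+\operatorname{Re}\big(\bar\zeta\langle a,\varphi^\sharp a\rangle\big),$$
which is positive definite. By Lemma 2.2, $S$ coincides near $\Gamma$ with the boundary of a strongly convex domain $D\ni0$.

We now estimate $k_D$ along the discs $f_t^\sharp$, for $|\zeta|\le\frac12$. By (4.2), the map $(1-C|t|^N)f_t^\sharp$ sends $\Delta$ into $D$. Since $k_D$ is smooth, this gives an upper bound. By (4.2) again, Lemma 2.1 applies with $\varepsilon=O(|t|^N)$. Since $\langle g^\sharp,\partial_\zeta f^\sharp\rangle=1+O(|t|^N)$, this gives the matching lower bound. Thus
$$k_D\big(f^\sharp_t(\zeta),\partial_\zeta f_t^\sharp(\zeta)\big)=(1-|\zeta|^2)^{-1}+O(|t|^N). \tag{4.3}$$

On the other hand, $F(f_t'(\zeta))=(1-|\zeta|^2)^{-1}$. The maps $f$ and $f^\sharp$ have the same $N$-jet at $(0,0)$, and $(t,\zeta)\mapsto[f_t'(\zeta)]$ is a local diffeomorphism onto $\mathbb PTM$. By homogeneity, $k_D$ and $F$ have the same $(N-1)$-jet at $p$ in the chart of Lemma 3.3. This proves (a).

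For the last part of the theorem, Proposition 3.4(i) gives $\|T_r\|\le1$ in the complete case. Under this inequality we repeat the construction with $\varphi^\sharp=(1-\epsilon)\varphi+O(\zeta^{N+2})$. As $\epsilon\to0$, the $N$-jet of $f^\sharp$ tends to that of $f$. By (4.3), the $(N-1)$-jet of $k_D$ tends to that of $F$. ∎

## 5. Lempert manifolds with degenerate boundary

### 5.1 The domains

Let $\phi$ be a scalar polynomial with $|\phi|\le1$ on $\bar\Delta$ and $\phi(0)=\phi'(0)=0$. For $\xi=(\xi_0,\xi')$ with $\xi_0\ne0$, put $\zeta=\bar\xi_0/|\xi_0|$ and
$$q(\xi)=|\xi|^2+\operatorname{Re}\big(\zeta\phi(\zeta)\xi_1^2\big)+B\,|\xi'|^4/|\xi_0|^2 .$$

Consider the Hessian of $q$ at $|\xi_0|=1$, $|\xi'|=s$. Its $\xi_0$-block is $2+O(s^2+Bs^4)$. Its mixed block is $O(s+Bs^3)$. Its $\xi'$-block is at least $4Bs^2$. So for a large constant $B$, the Hessian is positive definite for small $s>0$.

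Extend $q$ by Lemma 2.2, and let $D$ be the convex domain with support function $h=\sqrt q$.

Since $q$ is strictly convex, $\partial D$ is of class $C^1$, and $\nabla h:=2\,\partial h/\partial\xi$ maps $\{h=1\}$ homeomorphically onto $\partial D$. Since $h$ is smooth away from $0$, the function $C|\xi|-h$ is convex for large $C$. So $D$ is supported at every boundary point by an enclosing ball of radius $C$. Note also that $|y|<1$ on $D$, and that $((\zeta,0),(1,0))$ is a geodesic together with its dual.

Let $R=R(\xi)$ be the derivative of $\nabla h$. The form $\operatorname{Re}\langle v,Rv\rangle$ is the Hessian of $h$. It is nonnegative, and it vanishes only when $Rv=0$. We have
$$\ker R=\begin{cases}\mathbb R\xi\oplus\ell&\text{if }\xi'=0\text{ and }|\phi(\zeta)|=1,\\ \mathbb R\xi&\text{otherwise,}\end{cases} \tag{5.1}$$
where $\ell$ is a real line in the $\xi_1$-axis. In the first case $\partial D$ is not $C^2$ at $\nabla h(\xi)$.

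**Lemma 5.1.** *Each complex geodesic $f$ of $D$ and its dual $g$ are smooth on $\bar\Delta$. The function $\langle g,f'\rangle$ is a positive constant, and $f=\nabla h(\bar\zeta g)$ on $\mathbb T$.*

*Proof.* By Theorems A1 and A2, $f$ is continuous on $\bar\Delta$, $g\in H^1$, and $f=\nabla h(\bar\zeta g)$ a.e. Let $\nu(\zeta)$ be the unit outer conormal at $f(\zeta)$. It is continuous.

The $H^1$ function $G=\langle g,f-f(0)\rangle/\zeta$ has boundary values in a sector $|\arg|\le c<\pi/2$. So $\operatorname{Re}G>0$, and $g/G$ is in the Smirnov class. Its boundary values $\zeta\nu/\langle\nu,f-f(0)\rangle$ are continuous and nonzero. Hence $(f,[g])$ is continuous up to $\mathbb T$, and it maps $\mathbb T$ into
$$\Lambda=\{(\nabla h(\xi),[\xi]):|\xi|=1\}\subset\mathbb C^n\times\mathbb P^{n-1}.$$

By (5.1), $\Lambda$ is a smooth embedded sphere. We show that it is totally real. Suppose that $Rv'=iRv$ and $v'\in iv+\mathbb C\xi$. Since $\operatorname{Re}\langle\xi,R\,\cdot\rangle=0$, we get $\langle\xi,Rv\rangle=0$. Therefore
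$$\operatorname{Re}\langle v',Rv'\rangle=-\operatorname{Re}\langle v,Rv\rangle.$$
So $v,v'\in\ker R$, and (5.1) forces $v\in\mathbb R\xi$.

By Theorem A2, $f$ and $\nu$ are smooth. Then $\arg G$ is smooth on $\mathbb T$, so $\log G$ and $g$ are smooth on $\bar\Delta$.

Finally, $f(\mathbb T)\subset\partial D$ gives $\operatorname{Im}\langle g,f'\rangle=0$ on $\mathbb T$. So $\langle g,f'\rangle$ is the constant $G(0)>0$. ∎

Along the geodesic $(\zeta,0)$, the $z$-component of the linearization of $f=\nabla h(\bar\zeta g)$ is
$$z=\zeta\bar\eta+\Phi\eta\quad\text{on }\mathbb T,\qquad \Phi=\operatorname{diag}(\phi,0,\dots,0). \tag{5.2}$$

**Lemma 5.2.** *Let $(f,g)$ be as in Lemma 5.1. Let $\tilde J$ be continuous on $\bar\Delta$ and holomorphic in $\Delta$, with $R(\bar\zeta g)(\bar\zeta\tilde J)=0$ on $\mathbb T$. Then $\tilde J\in\mathbb Rg$.*

*Proof.* It suffices to show that $\tilde J=\lambda g$ with $\lambda$ holomorphic. Indeed, $\lambda$ is then real on $\mathbb T$ by (5.1), hence constant.

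If $g\wedge(1,0)\not\equiv0$, then $\ker R=\mathbb R\bar\zeta g$ on an arc. So $\tilde J\wedge g\equiv0$, and we are done because $g$ has no zeros.

Otherwise, after a reparametrization, $f=(\zeta,0)$ and $g$ is a positive multiple of $(1,0)$. By (5.2), the last $m$ components $\eta$ of $\tilde J$ satisfy $\bar\eta=-(\Phi/\zeta)\eta$. The right side is holomorphic and vanishes at $0$. Hence $\eta=0$. ∎

### 5.2 Smoothness of the Kobayashi metric

**Proposition 5.3.** *The domain $D$ is a Lempert manifold, $k_D$ is strongly convex, and the Siegel map of the geodesic $(\zeta,0)$ is $\Phi$.*

*Proof.* Let $P$ be the projection onto the Fourier modes of degree at most $1$. Given $x\in D$ and $v\ne0$, consider the equations
$$P\,\nabla h(\bar\zeta g)=x+\lambda\zeta v,\qquad\operatorname{Re}\langle g(0),v\rangle=1. \tag{5.3}$$
The unknowns are $\lambda>0$ and a holomorphic map $g$ of class $C^{1/2}(\bar\Delta)$, nonzero on $\mathbb T$. By Theorem A1 and Lemma 5.1, a smooth solution exists.

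Conversely, for any solution the map $f=\nabla h(\bar\zeta g)$ extends holomorphically, with $f(0)=x$ and $f'(0)=\lambda v$. By Lemma 2.1,
$$k_D(x,v)=1/\lambda,\qquad k_D(x,\cdot)\ge k_D(x,v)\operatorname{Re}\langle g(0),\cdot\rangle. \tag{5.4}$$

We apply the implicit function theorem at the smooth solution. Write $Rw=R_1\bar w+R_2w$. The Hermitian matrix $R_1$ is positive definite, because $\ker R$ contains no complex line. The linearization $\tilde J\mapsto PR(\bar\zeta\tilde J)$ is thus the sum of a Toeplitz operator with smooth positive definite symbol and a compact Hankel operator. So the linearization of (5.3) is Fredholm of index $0$.

Let $(\tilde J,\mu)$ lie in its kernel. Then $J=R(\bar\zeta\tilde J)$ is holomorphic, with $J(0)=0$ and $J'(0)=\mu v$. Whenever $J$ is holomorphic and $J(0)=0$, we have
$$\frac1{2\pi}\int_{\mathbb T}\operatorname{Re}\langle\bar\zeta\tilde J,R(\bar\zeta\tilde J)\rangle\,d\theta=\operatorname{Re}\langle\tilde J(0),J'(0)\rangle. \tag{5.5}$$
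Here the right side is zero. So $J=0$ and $\mu=0$, and Lemma 5.2 together with the normalization gives $\tilde J=0$. Hence $g$, $\lambda$ and $k_D$ depend smoothly on $(x,v)$.

By (5.4), $d_v\log k_D=\operatorname{Re}\langle g(0),\cdot\rangle$. In particular, for unit $v$, the map $g$ is the dual disc of §3.1.

Now vary $v$ in a direction $w\ne0$ with $\operatorname{Re}\langle g(0),w\rangle=0$. Then $J(0)=0$ and $J'(0)=\lambda w$. The second derivative of $\log k_D$ in the direction $w$ is $\operatorname{Re}\langle\tilde J(0),w\rangle$. It is positive by (5.5), since $J\ne0$. So $k_D$ is strongly convex.

Theorem A1 now gives (2), (3), completeness and the bijectivity of $\exp_x$. Proposition 3.4(i) completes (4).

Finally, the holomorphic solutions of (5.2) are exactly
$$\eta=a+\zeta\bar b,\qquad z=b+\zeta\bar a+\Phi\,(a+\zeta\bar b).$$
By the uniqueness in Proposition 3.2, the Siegel map is $\Phi$. ∎

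*Proof of Theorem 1.4.* For $D_1$ take $\phi=\zeta^2$. Then $\|T_2\|=1$ at the centre of the geodesic $(\zeta,0)$.

For $D_2$ take $\phi=\zeta^2(1+\zeta)/2$. By (5.1), $\partial D_2$ is smooth except at the point $(1,0)$. Every geodesic has a boundary arc which avoids this point. So (S) holds everywhere, by Proposition 3.4(ii) and (iii). However, $\sup_\Delta\|\Phi\|=1$. By (3.7), $D_2$ is not biholomorphic to a strongly convex domain. ∎

## 6. The germs of the Kobayashi metric

*Proof of Theorem 1.5.* Fix a unit vector $p$, and let $(f_p,g_p)$ be as in Theorem A3. Let $E$ be a holomorphic frame of $\ker g_p$ near $\bar\Delta$. The map
$$\Xi(y,z)=f_p(y)+E(y)z$$
is biholomorphic near $\bar\Delta\times\{0\}$. The hypersurface $S=\Xi^{-1}(\partial D)$ contains $\Gamma$ and has conormal $(\bar\zeta,0)$ at $(\zeta,0)$.

Differentiating this conormal along $\Gamma$, we see that the second fundamental form of $S$ is positive on $T\Gamma$, and that $T\Gamma$ is orthogonal to the $z$-directions for this form. The map $\Xi$ is affine in $z$, and it sends the slice $y=\zeta$ to the complex tangent hyperplane of $\partial D$ at $f_p(\zeta)$. So the form is positive definite in the $z$-directions, by strong linear convexity. By Lemma 2.2, $S$ coincides near $\Gamma$ with the boundary of a strongly convex domain $D'$.

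For $p'$ near $p$, the disc $\Xi^{-1}\circ f_{p'}$ has its boundary in $\partial D'$. The covector $\bar\zeta\,\Xi^*g_{p'}$ is an outer conormal along that boundary. By Lemma 2.1, this disc is extremal in $D'$. Hence $k_D=(\Xi^{-1})^*k_{D'}$ near $p$.

This proves (1)–(3) for $D$. Condition (4) follows from Theorem A3 and Proposition 3.4(i). ∎

*Proof of Corollary 1.6.* Each inequality $\|T_r\|<1$ is a necessary condition of finite order. By Theorem 1.3, these inequalities imply all the other necessary conditions of finite order. By Theorem 1.4(i), they do not follow from (1)–(4).

A family of conditions which characterizes strongly convex domains consists of necessary conditions. If they have finite order, they also hold on $D_2$, which has no strongly convex model.

For $n=2$, the domain of Pflug and Zwonek in Theorem A3 has no convex model. By Theorem 1.5, it is a Lempert manifold and satisfies every necessary pointwise condition. ∎

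## Appendix

We state here the known results used in the proofs.

**Theorem A1** ([Le], [Le1], [RWK]; see also [JP], [AP]). *Let $D$ be a bounded convex domain.*

- *The metric $k_D$ is complete. Every tangent direction and every pair of distinct points lies on a complex geodesic $f:\Delta\to D$, that is, a holomorphic isometry for the Kobayashi distance.*
- *For each such $f$ there is a nonzero $g\in H^1(\Delta,\mathbb C^n)$ such that $\bar\zeta g(\zeta)$ is an outer conormal at $f(\zeta)\in\partial D$ for a.e. $\zeta\in\mathbb T$.*
- *Extremal discs are complex geodesics. They are unique up to reparametrization if $\partial D$ contains no segment.*
- *If $D$ is strongly convex, then $k_D$ is an E-metric. After normalization $g$ is the dual disc, it has no zeros on $\bar\Delta$, and $(f_p,g_p)$ is smooth on $\bar\Delta$ and depends smoothly on $p$.*

**Theorem A2.** (i) [Me, Proposition 2.9] *If a bounded convex domain is supported at each boundary point by an enclosing ball of fixed radius, its complex geodesics extend continuously to $\bar\Delta$.*

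(ii) [Ch] *A holomorphic map which is continuous up to an arc of $\mathbb T$, and sends that arc into a smooth totally real submanifold, is smooth up to the arc.*

**Theorem A3.** (i) ([Le2], [KW]) *Let $D$ be a bounded strongly linearly convex domain with real analytic boundary. Then $k_D$ is complete, and each direction and each pair of distinct points lies on a unique complex geodesic. The geodesic $f_p$ embeds $\bar\Delta$ and has a dual $g_p$, with $\langle g_p,f_p'\rangle=1$ and with $\bar\zeta g_p$ an outer conormal on $\mathbb T$. Both maps are holomorphic near $\bar\Delta$, and they depend continuously on $p$, uniformly on $\bar\Delta$.*

(ii) [PZ] *There is such a domain in $\mathbb C^2$ which is not biholomorphic to a convex domain.*

**Theorem A4** (Carathéodory–Fejér, Schur; see [FF]). *Given matrices $\psi_0,\dots,\psi_{r-1}$, the least value of $\sup_\Delta\|\psi\|$ among holomorphic $\psi$ with these first Taylor coefficients is the norm of their lower triangular block Toeplitz matrix.*

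If this norm is less than $1$, one can take $\psi$ to be a polynomial with $\sup_\Delta\|\psi\|<1$: take a Fejér mean of high order and correct its first $r$ coefficients.
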